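\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\spin}{\mathrm{Spin}^c}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\wri}{wr}

\begin{document}

\title{The rational slice genus and the $4$-ball genus of cable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the rational slice genus $\|K\|$ of a non-slice knot in $S^3$ satisfies $\nu^+(K)+\nu^+(\overline K)\leq 2\|K\|+1\leq c_4(K)$, where $c_4$ is the $4$-dimensional clasp number. This computes $\|K\|$ for all torus knots and shows that it vanishes for the trefoil. We also prove that Floer simple knots in $L$-spaces minimize the rational slice genus in their homology classes. These results answer two questions of Hedden and Raoux. In addition, we show that for large cables of a negative knot, the $4$-ball genus bound from Wu's cabling formula is sharp up to an error independent of the cabling parameters.
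\end{abstract}

\section{Introduction}

The concordance invariant $\nu^+$ of Hom and Wu \cite{HomWu} is a lower bound for the smooth $4$-ball genus $g_4$. Wu \cite{Wu} proved the cabling formula
\begin{equation}\label{wu}
\nu^+(K_{p,q})=p\nu^+(K)+\frac{(p-1)(q-1)}{2}
\end{equation}
for large $q$. When $\nu^+(K)=g_4(K)$, it follows that the obvious surface for $K_{p,q}$, made from $p$ parallel copies of a surface for $K$, has minimal genus. In general, one would like to know the least genus of a surface whose boundary runs $p$ times along $K$.

Hedden and Raoux \cite{HR} turned this problem into an invariant. For a knot $K$ in a rational homology sphere $Y$, their \emph{rational slice genus} is
$$\|K\|=\inf \frac{\max\{-\chi(\Sigma),0\}}{2p},$$
where $\Sigma$ ranges over oriented surfaces in $Y\times[0,1]$ whose interior is embedded and whose boundary covers $K\times\{1\}$ with some degree $p\geq1$. It is the $4$-dimensional counterpart of the rational Seifert genus $\|K\|_Y$ of Calegari and Gordon \cite{CG}. The lower bound for $\|K\|$ in \cite{HR} is a difference of $\tau$ invariants, and it gives no information when $Y=S^3$.

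Let $\overline K$ be the mirror of $K$, and let $c_4(K)$ be the least number of double points of a generically immersed disk in $B^4$ bounded by $K$. Our main result is the following.

\begin{thm}\label{main}
For every knot $K\subset S^3$ that is not slice,
$$\nu^+(K)+\nu^+(\overline K)\;\leq\; 2\|K\|+1\;\leq\; c_4(K).$$
More generally, $2\|K\|+1\leq 2g+c$ if $K$ bounds a generically immersed surface of genus $g$ with $c$ double points.
\end{thm}

\noindent
The two bounds agree for many knots.

\begin{cor}\label{torus}
If $K$ is a nontrivial knot of genus $g$ that is the closure of a positive braid, then $\|K\|=(g-1)/2$. In particular, for coprime $m,n\geq2$,
$$\|T_{m,n}\|=\frac{(m-1)(n-1)}{4}-\frac12 .$$
Moreover, $\|K\|=0$ for every knot of unknotting number one.
\end{cor}

\noindent
Hedden and Raoux asked whether a non-slice knot in $S^3$ can have $\|K\|=0$, or even arbitrarily small $\|K\|$ \cite[Section 1.1]{HR}. By Corollary \ref{torus}, the trefoil and the figure-eight knot are examples. The corollary also shows that the Milnor conjecture fails for rational surfaces by more than a factor of two, since the rational Seifert genus of a nontrivial knot of genus $g$ is $g-\frac12$.

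The construction behind Theorem \ref{main} also applies to ordinary cables. For these, it shows that double points of one sign cost almost nothing.

\begin{thm}\label{cable}
Suppose $K$ bounds a generically immersed surface in $B^4$ of genus $g$, with $c_+$ positive and $c_-$ negative double points. Then for all coprime $p,q>0$,
$$p\nu^+(K)\;\leq\; g_4(K_{p,q})-\frac{(p-1)(q-1)}{2}\;\leq\; p(g+c_+)+c_-\left\lceil \frac{c_-p^2}{q}\right\rceil .$$
\end{thm}

\noindent
The first inequality is due to Wu \cite{Wu} for large $q$ and to Sato \cite{Sato} in general; the second is new. If $\nu^+(K)=g+c_+$ and $q\geq c_-p^2$, the two bounds differ by only $c_-$. For example, suppose $K$ can be unknotted by changing $c$ negative crossings, as is the case for some $c$ whenever $K$ has a negative diagram. Then
$$g_4(T_{p,q})\leq g_4(K_{p,q})\leq g_4(T_{p,q})+c\qquad\text{for } q\geq cp^2 .$$
Parallel copies of a surface give only $pg_4(K)$ in place of $c$.

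Our proof of the lower bound works in any rational homology sphere, where it yields the following inequality for the correction terms.

\begin{thm}\label{dbound}
For a knot $K$ in a rational homology sphere $Y$,
$$2\|K\|+1\;\geq\;\max_{\fs\in\spin(Y)}\{d(Y,\fs+\PD[K])-d(Y,\fs)\}.$$
\end{thm}

\begin{cor}\label{simple}
Let $K$ be a Floer simple knot in an $L$-space $Y$. Then $\|K'\|\geq\|K\|=\|K\|_Y$ for every knot $K'$ homologous to $K$. In particular, in each homology class of a lens space, the least rational slice genus equals the least rational Seifert genus.
\end{cor}

\noindent
This answers, for $L$-spaces, a second question of \cite[Section 1.1]{HR}. It also shows that Turaev's function \cite{Turaev} on a lens space agrees with its $4$-dimensional version.

Several special cases of our lower bounds are known. Theorem \ref{dbound} and Corollary \ref{simple} were proved for the rational Seifert genus by Ni and Wu \cite{NiWuGenus}. Wu and Yang \cite{WuYang} extended them to those surfaces in $Y\times[0,1]$ that approach $K$ along the rational longitude. The case of degree two is essentially the bound of Levine, Ruberman and Strle \cite{LRS} for nonorientable surfaces. A general surface may approach $K$ along an arbitrary closed braid, and Corollary \ref{torus} shows that this freedom can lower the genus substantially. The $\tau$ invariant of such braided satellites is studied in \cite{HR,Eldridge}. The sum $\nu^+(K)+\nu^+(\overline K)$ was used by Bodn\'ar, Celoria and Golla \cite{BCG} to bound unknotting numbers.

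As for upper bounds, Hedden and Raoux observed that $\|K\|$ can be smaller than $g_4(K)-\frac12$. In the locally flat category, Feller, Miller and Pinz\'on-Caicedo \cite{FMP} bounded the genus of satellites independently of the winding number, and it follows that the topological rational slice genus of the trefoil is zero \cite{HR}. Their surfaces come from Freedman's theorem, whereas ours are smooth and explicit.

The key step is local. Near a double point, a surface with $p$ sheets consists of two families of $p$ disks. We braid the boundary of one family into a single curve and cancel it against a single strand of the other family, so that $p-1$ disks survive. This is carried out in Section 3, after a review in Section 2. In Section 4 we obtain the lower bounds by adapting Ozsv\'ath and Szab\'o's proof of the Thom conjecture \cite{OS}, much as Rasmussen did for his local $h$ invariants \cite{Ras}. Section 5 completes the proofs.

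\section{The invariant $\nu^+$ and the rational slice genus}

All manifolds and surfaces are smooth, compact and oriented, and Floer homology is taken with $\Z/2\Z$ coefficients.

We begin with correction terms. The invariant $d(Y,\fs)\in\Q$ of a rational homology sphere \cite{OS} is additive under connected sum, changes sign with the orientation of $Y$, and is unchanged when $\fs$ is conjugated. A knot $K\subset S^3$ determines a non-increasing sequence of nonnegative integers $V_k(K)$, and by \cite{HomWu},
\begin{equation}\label{nudef}
\nu^+(K)=\min\{k\geq 0 \,|\, V_k(K)=0\}.
\end{equation}
The surgery formula of Ni and Wu \cite[Proposition 1.6]{NiWu} gives
\begin{equation}\label{surgery}
d(S^3_n(K),k)=\frac{(n-2k)^2-n}{4n}-2V_k(K)\qquad\text{for } n>0,\ 0\leq k\leq n/2 .
\end{equation}
Up to conjugation, the label $k$ denotes the restriction of a $\spin$ structure on the surgery cobordism whose first Chern class takes the value $n-2k$ on a generator of the second homology.

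If $M$ has standard $HF^\infty$ and $\fu$ is a torsion $\spin$ structure, there is a bottom correction term $d_b(M,\fu)$. It equals $d$ for rational homology spheres and is additive under connected sum; see \cite{OS,LRS}. We need the following results of Ozsv\'ath and Szab\'o.
\begin{itemize}
\item[(a)] \cite[Theorem 9.6]{OS} If $X$ is a negative definite cobordism between rational homology spheres, from $Y_1$ to $Y_2$, then every $\ft\in\spin(X)$ satisfies
$$c_1(\ft)^2+b_2(X)\leq 4d(Y_2,\ft)-4d(Y_1,\ft).$$
\item[(b)] \cite[Theorem 9.15]{OS} Let $X$ be negative semidefinite with $b_1(X)=0$, and suppose $M=\partial X$ is connected with standard $HF^\infty$. If $\ft\in\spin(X)$ is torsion on $M$, then
$$c_1(\ft)^2+b_2^-(X)\leq 4d_b(M,\ft)+2b_1(M).$$
\item[(c)] \cite[Lemma 9.17]{OS} Let $B$ be the boundary of the disk bundle of Euler number $-N<0$ over a closed surface $S$ of genus $g$, where $N\geq 2g$. Let $\fu$ be the restriction to $B$ of a $\spin$ structure with $\langle c_1,[S]\rangle=\pm(N-2g)$. Then $B$ has standard $HF^\infty$, and
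$$d_b(B,\fu)=\frac14-\frac{g^2}{N}-\frac N4=-g-\frac{(N-2g)^2-N}{4N}.$$
\end{itemize}

Next we fix notation for braids. In the braid group $B_p$, let $\delta=\sigma_1\cdots\sigma_{p-1}$, so that $\Delta^2=\delta^p$ is the full twist, which is central. We write $\wri(\beta)$ for the exponent sum of $\beta$. Let $K$ be an oriented knot in a rational homology sphere $Y$, with meridian $\mu$ and a framing $\lambda$. Placing the closure of $\beta\in B_p$ in a tubular neighborhood of $K$ by means of $\lambda$ gives a link $K_{\beta,\lambda}$, which we call a \emph{braided satellite of degree $p$}. Replacing $(\beta,\lambda)$ with $(\beta\Delta^{-2},\lambda+\mu)$ changes neither this link nor its \emph{rational writhe}
\begin{equation}\label{writhe}
w=\wri(\beta)+p(p-1)\lk(K,\lambda)\in\Q .
\end{equation}
Reversing the orientation of $Y$ changes the sign of $w$. In $S^3$ we use the Seifert framing and write $K_\beta$. Thus $w=\wri(\beta)$, and $K_{\delta^q}$ is the cable $K_{p,q}$.

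By \cite[Sections 1.2 and 2.3]{HR}, removing a collar from a surface in the definition of $\|K\|$ leaves a surface bounded by a braided satellite, and all surfaces bounded by braided satellites arise in this way. We may therefore take the infimum defining $\|K\|$ over all $p$ and all properly embedded surfaces $\Sigma\subset Y\times[0,1]$, without closed components, whose boundary is a braided satellite of degree $p$ in $Y\times\{1\}$. When $Y=S^3$, we may use $B^4$ instead of $S^3\times[0,1]$.

\section{Braided surfaces near a double point}

Fix integers $1\leq a\leq p$ and put $b=p-a$. The main case is $a=1$; other values are needed only for Theorem \ref{cable}. Consider the positive braid
$$\rho=(\sigma_b\cdots\sigma_1\sigma_1\cdots\sigma_b)(\sigma_{b+1}\cdots\sigma_{p-1})\in B_p .$$
Up to conjugation, $\rho$ is the motion in which $b$ points near the center of the disk stay fixed, while $a$ equally spaced points on a larger circle rotate through the angle $2\pi/a$. Indeed, for $b=1$ this is the familiar periodic braid $\sigma_1^2\sigma_2\cdots\sigma_a$, and in general we replace its fixed strand with $b$ parallel strands. We have
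\begin{equation}\label{rho}
\wri(\rho)=2p-a-1,\qquad \rho^a\Delta_b^2=\Delta^2,
\end{equation}
where $\Delta_b^2$ is the full twist on the first $b$ strands.

\begin{lem}\label{local}
Let $h_1\cup h_2\subset S^3$ be a Hopf link with linking number $\epsilon=\pm1$. Using the Seifert framing of each component, replace $h_1$ with the closure of $\delta^{-\epsilon a}$ and $h_2$ with the closure of $\rho^{-\epsilon p}$. The resulting oriented link bounds a disjoint union of $\gcd(p,a)$ annuli and $p-a$ disks in $B^4$.
\end{lem}

\begin{proof}
The exterior of the Hopf link is $T^2\times[1,2]$, where $T^2\times\{i\}$ bounds a tubular neighborhood of $h_i$. In $H_1(T^2)$, the meridians and Seifert longitudes satisfy
$$\lambda_1=\epsilon\mu_2,\qquad \lambda_2=\epsilon\mu_1 .$$
The closure of $\delta^{-\epsilon a}$ is the torus link on $T^2\times\{1\}$ in the class
$$p\lambda_1-\epsilon a\mu_1=p\lambda_1-a\lambda_2 .$$
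The $a$ outer strands of $\rho^{-\epsilon p}$ close up to the torus link on $T^2\times\{2\}$ in the class
$$a\lambda_2-\epsilon p\mu_2=a\lambda_2-p\lambda_1 .$$
These classes are opposite. Hence the two torus links together form the oriented boundary of $\gcd(p,a)$ disjoint annuli in $T^2\times[1,2]$.

The $p-a$ inner strands close up to $0$-framed parallel copies of the unknot $h_2$, lying inside its tubular neighborhood. They form an unlink that misses the annuli. Push the annuli slightly into $B^4$. Push the unlink radially to a greater depth, and cap it off there with disjoint disks.
\end{proof}

We now insert this model at every double point of an immersed surface. The sign of a double point is the linking number of its Hopf link. With this convention, a knot that can be unknotted by changing $c_+$ positive and $c_-$ negative crossings bounds a disk with $c_+$ positive and $c_-$ negative double points.

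\begin{prop}\label{construct}
Suppose $K\subset S^3$ bounds a generically immersed connected surface $F$ in $B^4$ of genus $g$, with $c$ double points of signs $\epsilon_1,\dots,\epsilon_c$. Let
\begin{equation}\label{beta}
\beta=\prod_{i=1}^c \delta^{-\epsilon_i a}\rho^{-\epsilon_i p}\Delta^{4\epsilon_i}\in B_p .
\end{equation}
Then $\wri(\beta)=-(p-a)\sum_i\epsilon_i$, and $K_\beta$ bounds an embedded surface $\Sigma\subset B^4$ without closed components such that
$$-\chi(\Sigma)=p(2g+c-1)+ac .$$
If $a=1$ and $c\geq1$, then $\Sigma$ is connected.
\end{prop}

\begin{proof}
The formula for $\wri(\beta)$ follows from (\ref{rho}), since
$$a(p-1)+p(2p-a-1)-2p(p-1)=p-a .$$

Remove a small open ball around each double point. What remains of $F$ is an embedded connected surface $F_0$ with $\chi(F_0)=1-2g-2c$. We regard it as a cobordism to $K$ from $c$ Hopf links, one in the boundary of each ball.

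Trivialize the normal bundle of the immersion $F$. This identifies a tubular neighborhood of $F_0$ with $F_0\times D^2$. Each component of each Hopf link receives its Seifert framing, because the trivialization extends over the small disk that it bounds. The push-off of $F$ meets $F$ in two points of sign $\epsilon_i$ near the $i$th double point and nowhere else. So $K$ receives the framing $f=2\sum_i\epsilon_i$.

The group $\pi_1(F_0)$ is free on generators $u_1,v_1,\dots,u_g,v_g$ and $x_1,y_1,\dots,x_c,y_c$, chosen so that $x_i,y_i$ represent the components of the $i$th Hopf link and $K$ is represented by $\prod_j[u_j,v_j]\prod_i x_iy_i$. Define a homomorphism $\pi_1(F_0)\to B_p$ by
$$u_j,v_j\mapsto1,\qquad x_i\mapsto\delta^{-\epsilon_ia},\qquad y_i\mapsto\rho^{-\epsilon_ip}.$$
As $F_0$ has the homotopy type of a graph, this homomorphism is induced by a smooth map from $F_0$ to the space of unordered $p$-tuples of distinct points in the interior of $D^2$. The graph of this map is an embedded surface $\Sigma_0\subset F_0\times D^2$, and it is an unbranched $p$-fold cover of $F_0$.

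Over $K$, the boundary of $\Sigma_0$ is the closure of $\prod_i\delta^{-\epsilon_ia}\rho^{-\epsilon_ip}$ with respect to the framing $f$. Passing to the Seifert framing multiplies the braid by $\Delta^{2f}$, so this link is $K_\beta$. Over each Hopf link, the boundary of $\Sigma_0$ is the link of Lemma \ref{local}. Fill in each small ball with the surface from that lemma, and call the result $\Sigma$. Then
$$\chi(\Sigma)=p(1-2g-2c)+c(p-a)=-p(2g+c-1)-ac .$$

Every component of $\Sigma_0$ covers $F_0$ and so meets $K_\beta$, and every added disk or annulus is attached to $\Sigma_0$. Thus $\Sigma$ has no closed components. If $a=1$ and $c\geq1$, the monodromy of $x_1$ is a $p$-cycle, so $\Sigma_0$ and $\Sigma$ are connected.
\end{proof}

To check the signs, let $K$ be the right-handed trefoil, so that $g=0$, $c=1$ and $\epsilon_1=1$, and take $a=1$. For $p=2$ we get $\beta=\sigma_1^{-1}\sigma_1^{-4}\sigma_1^4=\sigma_1^{-1}$. Hence $K_{2,-1}$ bounds a surface of genus one, in agreement with the value $\tau(K_{2,-1})=1$ given by Hom's formula \cite{Hom}. For every $p$, the satellite $K_\beta$ is a knot with winding number $p$ that bounds a surface of genus one.

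\section{$\spin$ structures in large surgery}

Let $K$ be a knot in a rational homology sphere $Y$, and write
$$D=\max_{\fs\in\spin(Y)}\{d(Y,\fs+\PD[K])-d(Y,\fs)\}.$$
By conjugation symmetry, $D$ is unchanged when $[K]$ is replaced with $-[K]$. It follows that $D$ is also the maximum of $d(Y,\fs)-d(Y,\fs\pm\PD[K])$ for either sign, and that $D$ does not depend on the orientation of $Y$.

Choose a framing $\lambda$ with $r=\lk(K,\lambda)>0$. Attach a $2$-handle to $Y\times[0,1]$ along $K\times\{1\}$ with this framing, and let $W$ be the resulting cobordism from $Y$ to the surgered manifold $Y'$. The core of the handle, capped off by a rational $2$-chain in $Y$, gives a generator $\Phi$ of $H_2(W;\Q)\cong\Q$ with $\Phi\cdot\Phi=r$. For $\ft\in\spin(W)$, define rational numbers $k(\ft)$ and $V(\ft)$ by
\begin{align}
\langle c_1(\ft),\Phi\rangle&=r-2k(\ft),\label{kdef}\\
2V(\ft)&=d(Y,\ft)-d(Y',\ft)+\frac{c_1(\ft)^2-1}{4}.\label{Vdef}
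\end{align}
Here $c_1(\ft)^2=(r-2k(\ft))^2/r$. Applying (a) to $W$ with its orientation reversed, we see that $V(\ft)\geq0$.

Every $\fs\in\spin(Y)$ extends over $W$. Adding the Poincar\'e dual of the cocore to an extension $\ft$ preserves the restriction to $Y$ and changes $k(\ft)$ by $\pm1$. Thus the values of $k$ on the extensions of $\fs$ fill out a coset of $\Z$ in $\Q$.

The next two lemmas give a necessary condition and a sufficient condition for $V(\ft)$ to vanish.

\begin{lem}\label{necessary}
There is a sign, independent of $\ft$, such that if $\ft$ extends $\fs$ and $V(\ft)=0$, then
$$2k(\ft)\geq d(Y,\fs)-d(Y,\fs\pm\PD[K]).$$
\end{lem}

\begin{proof}
Let $\xi\in H^2(W)$ be dual to the union of $K\times[0,1]$ with the core of the handle, oriented so that $\langle\xi,\Phi\rangle=-r$. Then $\xi$ restricts to $\pm\PD[K]$ on $Y$ and to zero on $Y'$. Writing $k=k(\ft)$, we have
$$c_1(\ft+\xi)^2-c_1(\ft)^2=\frac{(r+2k)^2-(r-2k)^2}{r}=8k .$$
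Therefore
$$0\leq 2V(\ft+\xi)=2V(\ft+\xi)-2V(\ft)=d(Y,\fs\pm\PD[K])-d(Y,\fs)+2k. \qedhere$$
\end{proof}

\begin{lem}\label{sufficient}
Let $S\subset W$ be a closed connected embedded surface with $N=[S]\cdot[S]>0$. If $|\langle c_1(\ft),[S]\rangle|\leq N-2g(S)$, then $V(\ft)=0$.
\end{lem}

\begin{proof}
Since $\langle c_1(\ft),[S]\rangle\equiv N\pmod 2$, we may add trivial handles to $S$ until its genus $g$ satisfies $|\langle c_1(\ft),[S]\rangle|=N-2g$. Then $N\geq2g$ and $c_1(\ft)^2=(N-2g)^2/N$.

Remove a tubular neighborhood of $S$ from $W$, and then remove neighborhoods of two arcs that connect the three boundary components. We obtain a manifold $X$ with
$$\partial X=-Y\,\#\,Y'\,\#\,B,$$
where $B$ is the circle bundle in (c). The group $H_1(X;\Q)$ is generated by the meridian of $S$, which is torsion in $B$, so $b_1(X)=0$. A class in $H_2(X;\Q)$ is orthogonal to $[S]$ and hence vanishes in $H_2(W;\Q)$, so the intersection form of $X$ is zero. The restriction of $\ft$ to $B$ is torsion, and therefore $c_1(\ft|_X)^2=0$. As $b_1(\partial X)=2g$, statements (b) and (c) give
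\begin{align*}
0&\leq d(Y',\ft)-d(Y,\ft)+d_b(B,\ft)+g\\
&=d(Y',\ft)-d(Y,\ft)-\frac{c_1(\ft)^2-1}{4}=-2V(\ft).
\end{align*}
Since $V(\ft)\geq0$, the lemma follows.
\end{proof}

\begin{prop}\label{lower}
Let $\Sigma\subset Y\times[0,1]$ be an embedded surface without closed components, bounded by a braided satellite of $K$ of degree $p$ and rational writhe $w$. Then
\begin{equation}\label{lowerD}
-\chi(\Sigma)\geq p(D-1)+w .
\end{equation}
If $Y=S^3$, then also
\begin{equation}\label{lowernu}
-\chi(\Sigma)\geq p(2\nu^+(K)-1)+w .
\end{equation}
\end{prop}

\begin{proof}
Put
$$k_0=\frac{-\chi(\Sigma)-w-p+2}{2p},$$
a number that does not depend on any framing. Write $\partial\Sigma=K_{\beta,\lambda}$. Increasing the framing by one multiplies $\beta$ by $\Delta^{-2}$. We can therefore choose $\lambda$ so large that $r>\max\{0,2k_0+2\}$ and that $\beta$ is a word in $\sigma_1^{-1},\dots,\sigma_{p-1}^{-1}$ in which each of these letters occurs. The length of this word is $-\wri(\beta)$.

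The link $\partial\Sigma$ lies in the attaching region of the $2$-handle. Inside the handle, it bounds a connected surface made of $p$ parallel core disks and one band for each letter. Let $S\subset W$ be the union of this surface with $\Sigma$. Then $S$ is closed and connected, and $[S]=\pm p\Phi$, so $N=[S]\cdot[S]=p^2r$. By (\ref{writhe}),
$$\chi(S)=\chi(\Sigma)+p+\wri(\beta)=\chi(\Sigma)+p+w-p(p-1)r .$$
Consequently,
\begin{equation}\label{compare}
N-2g(S)=p(r-2k_0),\qquad \langle c_1(\ft),[S]\rangle=\pm p(r-2k(\ft)).
\end{equation}
Both numbers in (\ref{compare}) are integers congruent to $N$ modulo $2$. Thus $p(k(\ft)-k_0)$ is an integer for every $\ft$.

Given $\fs\in\spin(Y)$, choose an extension $\ft$ with $k_0\leq k(\ft)<k_0+1$. Then $k(\ft)<r/2$, so (\ref{compare}) and Lemma \ref{sufficient} show that $V(\ft)=0$. By the integrality just observed, $k(\ft)\leq k_0+1-\frac1p$, that is,
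\begin{equation}\label{kbound}
2k(\ft)\leq 1+\frac{-\chi(\Sigma)-w}{p}.
\end{equation}
Combining (\ref{kbound}) with Lemma \ref{necessary} and maximizing over $\fs$ proves (\ref{lowerD}).

Now suppose $Y=S^3$. Then $r$ and $k=k(\ft)$ are integers. We have $k<r/2$, and $k\geq0$ by Lemma \ref{necessary}. Comparing (\ref{surgery}) with (\ref{Vdef}), we find $V_k(K)=V(\ft)=0$. Hence $\nu^+(K)\leq k$ by (\ref{nudef}), and (\ref{kbound}) gives (\ref{lowernu}).
\end{proof}

Inequality (\ref{lowernu}) can also be derived from Wu's formula (\ref{wu}), by adding positive crossings to $\beta$ until it becomes $\delta^q$ with $q$ large. That is the method used for the $\tau$ invariant in \cite{VC,HR}.

\section{Proof of the genus formulas}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be a surface without closed components, bounded by a braided satellite of $K$ of degree $p$ and writhe $w$. Applying (\ref{lowernu}) to $\Sigma$ and to its mirror image, we get
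$$-\chi(\Sigma)\geq p(2\nu^+(K)-1)+w,\qquad -\chi(\Sigma)\geq p(2\nu^+(\overline K)-1)-w .$$
Adding these inequalities gives $-\chi(\Sigma)/p\geq\nu^+(K)+\nu^+(\overline K)-1$, which proves the lower bound.

For the upper bound, suppose $K$ bounds an immersed surface of genus $g$ with $c$ double points. As $K$ is not slice, $2g+c\geq1$. If $c=0$, this surface itself shows that $2\|K\|\leq2g-1$. Otherwise, Proposition \ref{construct} with $a=1$ gives a connected surface of each degree $p$, and so
$$2\|K\|\leq 2g+c-1+\frac cp .$$
Letting $p$ tend to infinity completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
A positive braid knot of genus $g$ has unknotting number at most $g$ \cite{BW}, so $c_4(K)\leq g$. It is strongly quasipositive, so $\nu^+(K)=g$ \cite{HomWu}. Since $\nu^+(\overline K)\geq0$, Theorem \ref{main} gives $2\|K\|+1=g$. The torus knot $T_{m,n}$ is a positive braid knot of genus $(m-1)(n-1)/2$. Finally, a knot of unknotting number one either is slice or has $c_4(K)=1$, and in both cases $\|K\|=0$.
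\end{proof}

\begin{proof}[Proof of Theorem \ref{cable}]
The first inequality is (\ref{lowernu}) with $w=q(p-1)$.

For the second, replace a neighborhood of each positive double point with a Hopf band. This gives an immersed surface of genus $g'=g+c_+$ with $c=c_-$ double points, all of them negative. Let $1\leq a\leq p$ and $m=\lceil p/a\rceil$. We claim that
\begin{equation}\label{withA}
g_4(K_{p,q})\leq pg'+\frac{(p-1)(q-1)}{2}+ac\qquad\text{if } q\geq c\,(a+pm-2p).
\end{equation}

The braid (\ref{beta}) is now $\beta=(\delta^a\rho^p\Delta^{-4})^c$. By inserting positive generators, we can change $\rho^p$ to $\rho^{am}$, and then to $\Delta^{2m}$ by (\ref{rho}). This turns $\beta$ into
$$(\delta^a\Delta^{2m-4})^c=\delta^{c(a+pm-2p)}.$$
Further positive generators turn it into $\delta^q$. The total number of generators inserted is
$$\wri(\delta^q)-\wri(\beta)=q(p-1)-c(p-a).$$
Each insertion is realized by attaching one band to the surface of Proposition \ref{construct}. Thus $K_{p,q}$ bounds a surface with
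\begin{align*}
-\chi&=p(2g'+c-1)+ac+q(p-1)-c(p-a)\\
&=2pg'+(p-1)(q-1)+2ac-1 .
\end{align*}
This surface is connected, because it has no closed components and its boundary is a knot. This proves (\ref{withA}).

It remains to choose $a$. If $c=0$ or $\lceil cp^2/q\rceil\geq p$, take $a=p$; the condition in (\ref{withA}) then reads $q\geq0$. Otherwise take $a=\lceil cp^2/q\rceil$. The condition holds because
$$c\,(a+pm-2p)\leq cp(m-1)<\frac{cp^2}{a}\leq q .$$
In both cases $ac\leq c\lceil cp^2/q\rceil$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dbound}]
Reversing the orientation of $Y$ preserves $D$ and changes the sign of $w$. Hence (\ref{lowerD}) implies
$$-\chi(\Sigma)\geq p(D-1)+|w|\geq p(D-1)$$
for every surface $\Sigma$ of degree $p$ in the definition of $\|K\|$. It follows that $2\|K\|+1\geq D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
Recall that $K$ is Floer simple if $\widehat{HFK}(Y,K)$ and $\widehat{HF}(Y)$ have the same rank. Ni and Wu showed that their bound on the rational Seifert genus is attained by Floer simple knots in $L$-spaces \cite[proof of Theorem 1.2]{NiWuGenus}; that is, $2\|K\|_Y=\max\{D-1,0\}$. Since $D$ depends only on the homology class of $K$, Theorem \ref{dbound} gives $\|K'\|\geq\|K\|_Y$ for every homologous knot $K'$, including $K$ itself. Pushing a rational Seifert surface into $Y\times[0,1]$ gives $\|K\|\leq\|K\|_Y$. The last statement follows because every homology class in a lens space contains a simple knot, and simple knots are Floer simple.
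\end{proof}

We end with two comments on sharpness. First, $c_4$ cannot be replaced with $g_4$ in Theorem \ref{main}. The knot $K=T_{2,11}\#-T_{4,5}$ has $g_4(K)=1$ by \cite{Feller}. It also has $\tau(\overline K)=1$ and $\Upsilon_K(1)=-1$, so $\nu^+(\overline K)$ and $\nu^+(K)$ are both positive \cite{HomWu,OSS}. Hence $2\|K\|+1=2$, and the bound $2g+c$ is attained with $g=1$ and $c=0$.

Second, the term $ac$ in (\ref{withA}) cannot be reduced throughout the stated range of $q$. Let $K$ be the mirror of a positive braid knot of odd genus $c$, and take $p=2$, $a=1$ and $q=c$. Then (\ref{withA}) gives $g_4(K_{2,c})\leq(3c-1)/2$, and (\ref{lowernu}) applied to the mirror image shows that equality holds. We do not know the exact value of the error in Theorem \ref{cable} as $q$ tends to infinity.

\end{document}
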